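\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\pT}{\partial\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Conditions of every order for H\"older regularity]{Conditions of every order for the H\"older regularity\\ of the minimum time and of solutions\\ of degenerate eikonal equations}
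\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the minimum time function of a symmetric control system with an arbitrary closed target. For each integer $k$ we give a pointwise condition that implies H\"older continuity with exponent $1/k$. It requires either a transversal, possibly set-valued, Lie bracket of length at most $k$, or a curvature inequality along brackets of length at most $k/2$. For vector fields of class $C^{k-1}$, the condition holds if and only if the H\"older estimate persists under small deformations of the target. For a single target we show that no pointwise condition can be necessary and sufficient when $k\ge3$, and we give an exact local criterion when the boundary is smooth. For analytic data we determine all possible optimal exponents. The results apply to the Dirichlet problem for degenerate eikonal equations.
\end{abstract}

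\keywords{Minimum time function, small time local attainability, Lie brackets, second order normals, eikonal equation. {\em MSC:} 35F30, 49L25, 93B05, 93B27.}
\maketitle

\section{Introduction}

This paper is concerned with the H\"older exponent of the viscosity solution of
\begin{equation}\label{eik}
\left\{\begin{aligned}
&\sum_{i=1}^m|f_iU|^2+2\sum_{i=1}^m b_i(x)f_iU=h^2(x)&&\text{in }\Omega,\\
&U=g&&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
where $\Omega\subset\R^n$ is open and the vector fields $f_i$ need not span $\R^n$. This exponent is governed by the minimum time $T$ needed to reach the target $\mT=\R^n\setminus\Omega$ along the fields. More precisely, one has to decide for which $\alpha\in\,]0,1]$ and $x_0\in\pT$ there is a constant $C$ such that
\begin{equation}\tag{$E_\alpha$}
T(x)\le C\,d(x)^\alpha\quad\text{for all $x$ near $x_0$},\qquad d(x):=\dist(x,\mT).
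\end{equation}

Bardi, Feleqi and Soravia \cite{BFS} proved $(E_{1/k})$ for symmetric systems in two situations. In the first, $\mT$ has an inner cone property and a bracket of length $k$, set-valued in the sense of \cite{RS,FR}, points into the cone. In the second, $x_0$ is isolated in $\mT$ and a nonsmooth H\"ormander condition of step $k$ holds. For smooth data they also found a necessary and sufficient condition when $k=2$. It shows that a transversal bracket can be replaced by a tangent field along which the target curves favourably.

Our goal is a theory of this kind for every order $k$ and every closed target. We introduce a condition $(H_k)$ on the limiting second order normals to $\mT$ at $x_0$, see Definition \ref{Hk}. When $\mT=\{u\le0\}$ has a $C^2$ boundary and the fields are smooth, it says that
\begin{equation}\label{intro}
\begin{aligned}
\text{either}\quad& Bu(x_0)\neq0&&\text{for a bracket $B$ of length $\le k$},\\
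\text{or}\quad& Y^2u(x_0)<0&&\text{for a linear combination $Y$ of brackets of length $\le k/2$}.
\end{aligned}
\end{equation}
Our main result has two parts. Theorem \ref{suff} states that $(H_k)$ implies $(E_{1/k})$, uniformly for all $C^2$-small deformations of the target. Set-valued brackets are allowed and $\mT$ is merely closed, and both situations of \cite{BFS} are special cases. Theorem \ref{nec} is the converse, again for all closed targets: if the fields are of class $C^{k-1}$ and $(H_k)$ fails, then arbitrarily small smooth deformations of $\mT$ violate $(E_{1/k})$. It follows that, for smooth fields and a generic deformation of any target with compact boundary, $(H_k)$ is necessary and sufficient for the $1/k$-H\"older continuity of $T$.

One would like to remove the deformations from the converse. We prove that this cannot be done for $k\ge3$, either with $(H_k)$ or with any other condition on the Taylor series of the data at the single boundary points (Corollary \ref{nopoint}). For targets with $C^k$ boundary we give instead an exact criterion, which is a uniform inequality for the Lie derivatives of $u$ along the boundary (Theorem \ref{exact}). For analytic data we deduce that continuity of $T$ implies H\"older continuity, and that the optimal exponents are precisely $1$, $1/2$, and the rational numbers in $]0,1/3]$ (Theorem \ref{analytic}).

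We recall the closest earlier work. The case $k=1$ is Petrov's condition, whose necessity is known, see Bardi and Falcone \cite{BF} and, for closed targets, Veliov \cite{Ve}. Krastanov and Quincampoix \cite{KQ} gave higher order sufficient conditions for nonsmooth targets in terms of normals and variations of the reachable set, and the first alternative in $(H_k)$ is of their type. Sufficient conditions involving a generalized curvature are due to Marigonda and Rigo \cite{MR} and Le and Marigonda \cite{LM}, who expand the distance along trajectories at points near the target. Soravia characterized second order attainability of smooth targets in \cite{So1}. In \cite{So2} he gave pointwise sufficient conditions of any order for the weaker estimate $T(x)\le C|x-x_0|^{1/k}$, and noted that the passage from it to $(E_{1/k})$ was not yet understood. Example \ref{exponents} shows that this passage can fail. These papers also treat systems with drift, which we do not. For the nonsmooth Chow--Rashevskii theorem see Feleqi, Gupta and Rampazzo \cite{FGR}, and for interior Lipschitz regularity see Albano, Cannarsa and Scarinci \cite{ACS}. We know of no earlier necessary and sufficient condition of order $k\ge3$ for general targets. Second order normals defined by test functions come from the theory of viscosity solutions, see e.g.\ \cite{BG}. The idea that limiting normals characterize the stable version of an estimate is familiar from Mordukhovich's criterion for metric regularity \cite{Mo}.

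Section \ref{prel} contains the asymptotic formulas that we need. Sufficiency is proved in Section \ref{sufficient} and applied to \eqref{eik} in Section \ref{eikonal}. Section \ref{necessary} is devoted to necessity, and Section \ref{single} to a single smooth target.

\section{Control systems, Lie brackets, and asymptotic formulas}\label{prel}

\subsection{The minimum time}
Throughout the paper $\mF$ is a family of vector fields on $\R^n$ which is symmetric, that is, $-\mF=\mF$. Its elements have a common Lipschitz constant on each bounded set and satisfy a common bound $|f(x)|\le C(1+|x|)$. We say that $\mF$ is \emph{uniformly of class $C^l$} near a point if the derivatives of order $\le l$ of its elements are equibounded and equicontinuous there. Vector fields act on functions as derivations, and $[f,g]=Dg\,f-Df\,g$.

Let $\psi^f_s$ be the flow of $f$. A \emph{multi-flow of duration $t$} is a finite composition $\Psi$ of maps $\psi^{f}_{s}$, with $f\in\mF$ and with times $s\ge0$ adding up to $t$. We write $\mR(x,t)$ for the set of the points $\Psi(x)$ with $\Psi$ of duration at most $t$. A \emph{trajectory} is a continuous curve on an interval $[0,t]$ whose restriction to each $[0,t']$, $t'<t$, is a finite concatenation of integral curves of fields in $\mF$. Thus switchings may accumulate at the final time, see Remark \ref{compare}. Given a nonempty closed set $\mT$, the minimum time $T(x)$ is the infimum of the durations of the trajectories from $x$ to $\mT$, and $\mR:=\{T<\infty\}$.

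By Gronwall's lemma, $\Psi(x+v)-\Psi(x)=v+O(t|v|)$ locally, for multi-flows of small duration $t$. Hence, if $u\in C^1$ and $|\nabla u(x_0)|=1$, then
\begin{equation}\label{shift}
\delta/2\le u(\Psi(x+\delta\nu))-u(\Psi(x))\le2\delta
\end{equation}
whenever $\delta>0$, $t$, $|x-x_0|$ and $|\nu-\nabla u(x_0)|$ are small enough.

\subsection{Set-valued brackets}
Let $B$ be a formal iterated bracket of length $l\ge2$. An $l$-tuple ${\bf f}$ of vector fields is of class $C^{B-1,1}$ if each field that is differentiated $j$ times in computing $B({\bf f})$ is of class $C^{j-1,1}$. For such tuples a set-valued bracket $B({\bf f})(x)$ is defined in \cite{RS} for $l=2$ and in \cite{FR} for all $l$. We call it an \emph{admissible bracket at $x_0$} if the fields belong to $\mF$ and ${\bf f}$ is of class $C^{B-1,1}$ near $x_0$. The elements of $\mF$ are the admissible brackets of length one. We drop ${\bf f}$ from the notation, and we use only the following known facts.

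\begin{lem}[\cite{RS,FR}, see also {\cite[Section 2]{BFS}}]\label{setval}
An admissible bracket $B$ of length $l$ is upper semicontinuous near $x_0$, with nonempty compact convex values. It is the classical bracket if its fields are of class $C^{l-1}$. Moreover, there are a constant $N$ and points $y(x,s)\in\mR(x,N|s|^{1/l})$, defined for real $s$ near $0$ and $x$ near $x_0$, such that
\[
\dist\big(y(x,s)-x,\;sB(x_0)\big)=o(|s|)\quad\text{as }(x,s)\to(x_0,0).
\]
\end{lem}

Here $y(x,s)$ is given by the iterated commutator of flows associated with $B$, with times $\pm|s|^{1/l}$ whose product is $s$.

\subsection{Expansions of order $k$}
Let $f_1,\dots,f_m\in\mF$ be of class $C^{k-1}$ near $x_0$. Consider the algebra of polynomials in noncommuting variables $X_1,\dots,X_m$, with all words of length greater than $k$ set equal to zero. Its elements act linearly on functions $u\in C^k$, the word $X_{i_1}\cdots X_{i_l}$ acting as $f_{i_1}\cdots f_{i_l}$. Let $\mathfrak n$ be the Lie subalgebra generated by the $X_i$. For $Z\in\mathfrak n$ with homogeneous components $Z^{(1)},\dots,Z^{(k)}$ we put
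\[
\|Z\|:=\max_{l}|Z^{(l)}|^{1/l},\qquad e^Z:=\sum_{l=0}^k Z^l/l!,
\]
where $|\cdot|$ is the Euclidean norm of the coefficients and the powers are taken in the truncated algebra. The next lemma is classical and goes back to Chen \cite{Ch}. We include a proof to keep track of the regularity.

\begin{lem}\label{chen}
There is $N=N(m,k)$ with the following properties.

(i) To each multi-flow $\Psi$ of duration $t$ made of fields $\sum a_if_i$, $|a|\le1$, there corresponds $Z\in\mathfrak n$ such that $\|Z\|\le Nt$ and, for every $u\in C^k$,
\[
u(\Psi(x))=(e^Zu)(x)+o(t^k)\quad\text{as }t\to0,
\]
uniformly with respect to $\Psi$ and to $x$ near $x_0$.

(ii) Each $Z\in\mathfrak n$ corresponds to a multi-flow of the fields $\pm f_i$ of duration at most $N\|Z\|$.
\end{lem}
\noindent{\bf Proof.}
Suppose that $\Psi$ uses the controls $a^1,\dots,a^r$, in this order, for times $s_1,\dots,s_r$. Put $A_j=\sum_ia^j_iX_i$ and $S=e^{s_1A_1}\cdots e^{s_rA_r}$. Apply the fundamental theorem of calculus $k$ times along the trajectory, and then freeze the continuous functions $f_{i_1}\cdots f_{i_k}u$ at $x$. This gives $u(\Psi(x))=(Su)(x)+o(t^k)$. By the Campbell--Hausdorff formula $S=e^Z$ with $Z\in\mathfrak n$. A word of length $l$ has a coefficient of size at most $t^l$ in $S$, so $\|Z\|\le Nt$.

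By homogeneity it suffices to prove (ii) for $\|Z\|=1$. Iterated group commutators of the elements $e^{\pm sX_i}$ produce $\exp(\pm s^lB+\text{terms of degree}>l)$ for every bracket $B$ of length $l$. By induction on $l$ we thus find products $S_l$ of bounded duration such that $\log(S_l^{-1}e^Z)$ is bounded and has no component of degree $\le l$. Then $S_k=e^Z$. \qed

\medskip
We denote by $\mL_k$ the real linear span of the brackets of length $\le k/2$ of those fields of $\mF$ which are of class $C^{k-1}$ near $x_0$, and we set
\[
V_k:=\{Y(x_0):Y\in\mL_k\}.
\]
In particular $\mL_1=\{0\}$. The elements of $\mL_k$ are of class $C^1$ near $x_0$. The bracket of two of them is a linear combination of classical brackets of length $\le k$.

\begin{corol}\label{surface}
Let $Y_1,\dots,Y_q\in\mL_k$ and $Y_c:=\sum c_iY_i$ for $c\in\R^q$. There is $N$ such that
\[
\sup_{|c|\le\rho}\dist\Big(x+Y_c(x)+\tfrac12DY_c(x_0)Y_c(x_0),\;\mR(x,N\rho^{2/k})\Big)=o(\rho^2)\quad\text{as }(x,\rho)\to(x_0,0).
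\]
\end{corol}
\noindent{\bf Proof.}
Only finitely many fields are involved. We represent $Y_c$ by an element $Z_c\in\mathfrak n$, linear in $c$, with components of degree $\le k/2$. Then $\|Z_c\|\le C\rho^{2/k}$ and $e^{Z_c}=1+Z_c+Z_c^2/2+O(\rho^3)$, and no term of $Z_c^2$ is truncated. Apply Lemma \ref{chen} to the coordinate functions and use the continuity of $DY_i\,Y_j$. \qed

\section{A sufficient condition of order $k$ for closed targets}\label{sufficient}

\begin{defn}[Limiting second order normals]\label{normals}
Let $x_0\in\pT$ and let $V$ be a subspace of $\R^n$. Let $p$ be a unit vector and $Q$ a quadratic form on $V$. The pair $(p,Q)$ is a \emph{second order normal to $\mT$ at $x_0$ along $V$} if there are points $x_j\in\mT$, functions $\varphi_j$ of class $C^2$ near $x_j$, and linear maps $L_j:V\to\R^n$ such that
\begin{itemize}
\item the restriction of $\varphi_j$ to $\mT$ has a local maximum at $x_j$;
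\item $x_j\to x_0$ and $\nabla\varphi_j(x_j)\to p$;
\item for all $v\in V$,
\[
L_jv\to v,\qquad\nabla\varphi_j(x_j)\cdot L_jv=0,\qquad D^2\varphi_j(x_j)[L_jv,L_jv]\to Q(v).
\]
\end{itemize}
\end{defn}

Note that $p$ is then orthogonal to $V$. For $V=\{0\}$ we recover the usual limiting unit normals.

\begin{defn}[Condition of order $k$]\label{Hk}
We say that $(H_k)$ holds at $x_0\in\pT$ if every second order normal $(p,Q)$ to $\mT$ at $x_0$ along $V_k$ satisfies at least one of the following:
\begin{align}
&0\notin p\cdot B(x_0)&&\text{for some admissible bracket $B$ of length $\le k$},\label{Ha}\\
&Q(Y(x_0))+p\cdot DY(x_0)Y(x_0)<0&&\text{for some }Y\in\mL_k.\label{Hb}
\end{align}
\end{defn}

\begin{rem}[Smooth targets]\label{smooth}
Let $\mT=\{u\le0\}$ near $x_0$, with $u\in C^2$ and $|\nabla u(x_0)|=1$. By the first and second order conditions for a constrained maximum, every second order normal along $V$ has $p=\nabla u(x_0)$ and $Q\le D^2u(x_0)|_V$. If $\nabla u(x_0)\perp V$, the choice $\varphi_j=u$ gives equality. So $(H_k)$ holds if and only if either \eqref{Ha} holds with $p=\nabla u(x_0)$, or $Y^2u(x_0)<0$ for some $Y\in\mL_k$. This is \eqref{intro}.
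\end{rem}

For a diffeomorphism $\Phi$ of $\R^n$, we denote by $T_\Phi$ and $d_\Phi$ the minimum time and the distance for the target $\Phi(\mT)$. The system $\mF$ is left unchanged. The norm $\|\cdot\|_{C^2}$ is the uniform norm on $\R^n$ of a map and of its first two derivatives.

\begin{thm}[H\"older continuity of the minimum time]\label{suff}
Let $\mT$ be any nonempty closed set and $k\ge1$.

(i) If $(H_k)$ holds at $x_0\in\pT$, there are $C,\e>0$ such that
\begin{equation}\label{stable}
T_\Phi(x)\le C\,d_\Phi(x)^{1/k}\quad\text{whenever }|x-x_0|\le\e\text{ and }\|\Phi-\id\|_{C^2}\le\e.
\end{equation}
In particular $(E_{1/k})$ holds at $x_0$.

(ii) If $(H_k)$ holds at all points of $\pT$, then $\mR$ is open, $T$ is locally $1/k$-H\"older continuous in $\mR$, and $T$ tends to $+\infty$ at each point of $\partial\mR$.
\end{thm}

The proof relies on a standard iteration.

\begin{lem}\label{iter}
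Let $\alpha\in\,]0,1]$, $\theta\in\,]0,1[$ and $K,r>0$, and let $M$ be a bound for the fields of $\mF$ in $B_r(x_0)$. Assume that for each $x\in B_r(x_0)\setminus\mT$ there is $y\in\mR(x,Kd(x)^\alpha)$ with $d(y)\le\theta d(x)$. Put $C=K/(1-\theta^\alpha)$. Then $T(x)\le Cd(x)^\alpha$ whenever $|x-x_0|+MCd(x)^\alpha<r$.
\end{lem}
\noindent{\bf Proof.}
Use the assumption repeatedly, starting from $x$. The total time is at most $Cd(x)^\alpha$, so the resulting curve stays in $B_r(x_0)$. It is Lipschitz continuous, and it reaches or converges to a point of $\mT$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{suff}.}
(i) We claim that some integer $j\ge2$ has the following property: if $\|\Phi-\id\|_{C^2}\le1/j$, $|x-x_0|\le1/j$ and $x\notin\Phi(\mT)$, then $d_\Phi\le(1-1/j)d_\Phi(x)$ at some point of $\mR(x,j\,d_\Phi(x)^{1/k})$. Since $d_\Phi(x)\le|x-x_0|+|\Phi(x_0)-x_0|$, the claim and Lemma \ref{iter} give \eqref{stable}.

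Suppose that the claim is false. Then there are $\Phi_j\to\id$ in $C^2$ and $\xi_j\to x_0$ such that, with $d_j:=d_{\Phi_j}$ and $\delta_j:=d_j(\xi_j)$, we have $0<\delta_j\to0$ and
\begin{equation}\label{stuck}
d_j>(1-1/j)\,\delta_j\quad\text{on }\mR\big(\xi_j,\,j\delta_j^{1/k}\big).
\end{equation}
We shall construct a second order normal which satisfies neither \eqref{Ha} nor \eqref{Hb}.

\smallskip
\emph{Step 1: minimizing the distance on an almost reachable surface.}
Choose $Y_1,\dots,Y_q\in\mL_k$ whose values at $x_0$ form a basis of $V_k$. If $q=0$, the variable $c$ below is simply absent. For $c\in\R^q$ put
\[
W(c):=DY_c(x_0)Y_c(x_0),\qquad\gamma_j(c):=\xi_j+Y_c(\xi_j)+\tfrac12W(c).
\]
By Corollary \ref{surface},
\begin{equation}\label{almost}
\sup_{|c|^2\le\delta_j}\dist\big(\gamma_j(c),\,\mR(\xi_j,N\delta_j^{1/k})\big)=o(\delta_j).
\end{equation}
Together with \eqref{stuck}, this gives positive numbers $\e_j\to0$ such that $d_j(\gamma_j(c))\ge(1-\e_j)\delta_j$ for $|c|^2\le\delta_j$. The function
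\[
c\mapsto d_j(\gamma_j(c))+2\e_j|c|^2
\]
equals $\delta_j$ at $c=0$ and is at least $(1+\e_j)\delta_j$ for $|c|^2=\delta_j$. Hence its minimum on this ball is attained at an interior point $c_j$. Let $y_j:=\gamma_j(c_j)$ and $r_j:=d_j(y_j)$, so that $(1-\e_j)\delta_j\le r_j\le\delta_j$. Let $z_j$ be a point of $\Phi_j(\mT)$ nearest to $y_j$. Then $z_j\to x_0$ and, along a subsequence,
\[
p_j:=(y_j-z_j)/r_j\to p,\qquad|p|=1.
\]

\smallskip
\emph{Step 2: the vector $p$ does not satisfy \eqref{Ha}.}
Suppose that $0\notin p\cdot B(x_0)$ for an admissible bracket of length $l\le k$. As $B(x_0)$ is compact and convex, there are $\lambda\in\R$ and $\kappa>0$ such that $|p+\lambda v|\le1-\kappa$ for all $v\in B(x_0)$. By \eqref{almost} we can go from $\xi_j$ to a point $y_j+o(\delta_j)$ in time $N\delta_j^{1/k}$. From there we apply Lemma \ref{setval} with $s=\lambda\delta_j$. In a total time $O(\delta_j^{1/k})$ we reach a point
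\[
y_j'=y_j+\lambda\delta_jv_j+o(\delta_j),\qquad v_j\in B(x_0).
\]
Therefore
\[
d_j(y_j')\le|y_j'-z_j|=\delta_j|p+\lambda v_j|+o(\delta_j)\le(1-\kappa+o(1))\,\delta_j,
\]
which contradicts \eqref{stuck}. So \eqref{Ha} fails. In particular $p$ is orthogonal to all classical brackets of length $\le k$ at $x_0$, whence
\begin{equation}\label{orth}
p\cdot[Y',Y](x_0)=0\quad\text{for all }Y,Y'\in\mL_k.
\end{equation}

\smallskip
\emph{Step 3: the test functions.}
The function
\[
G_j(x,c):=-|\gamma_j(c)-x|-2\e_j|c|^2
\]
is smooth near $(z_j,c_j)$, and attains at this point its maximum over $\Phi_j(\mT)\times\{|c|^2\le\delta_j\}$. There we have $\nabla_xG_j=p_j$ and $\nabla_cG_j=0$. The last equality means that
\[
a_j(e):=p_j\cdot D\gamma_j(c_j)e=-4\e_j\,c_j\cdot e\quad\text{for all }e\in\R^q.
\]
Put $\Lambda_je:=D\gamma_j(c_j)e-a_j(e)p_j$. Then $p_j\cdot\Lambda_je=0$ and $\Lambda_je\to Y_e(x_0)$. For large $j$ the map $\Lambda_j$ is thus injective, and has a linear left inverse $P_j:\R^n\to\R^q$. Define
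\[
\chi_j(x):=G_j\big(x,\;c_j+P_j(x-z_j)\big).
\]
The restriction of $\chi_j$ to $\Phi_j(\mT)$ has a local maximum at $z_j$, and $\nabla\chi_j(z_j)=p_j$. Since $\gamma_j$ is a polynomial of degree two,
\[
\chi_j(z_j+t\Lambda_je)=-\Big|\big(r_j+ta_j(e)\big)p_j+\tfrac{t^2}2W(e)\Big|-2\e_j|c_j+te|^2 .
\]
For fixed $j$ the first norm equals $r_j+ta_j(e)+\frac{t^2}2\,p_j\cdot W(e)+O(t^4)$ as $t\to0$. Hence
\begin{equation}\label{hess}
D^2\chi_j(z_j)[\Lambda_je,\Lambda_je]=-p_j\cdot W(e)-4\e_j|e|^2\to-p\cdot W(e).
\end{equation}

\smallskip
\emph{Step 4: conclusion.}
Set $x_j:=\Phi_j^{-1}(z_j)$ and $\varphi_j:=\chi_j\circ\Phi_j$. For $v=Y_e(x_0)\in V_k$ set
\[
L_jv:=D\Phi_j(x_j)^{-1}\Lambda_je,\qquad Q(v):=-p\cdot W(e).
\]
Then $\nabla\varphi_j(x_j)\cdot L_jv=p_j\cdot\Lambda_je=0$ and
\[
D^2\varphi_j(x_j)[L_jv,L_jv]=D^2\chi_j(z_j)[\Lambda_je,\Lambda_je]+p_j\cdot D^2\Phi_j(x_j)[L_jv,L_jv].
\]
Since $\Phi_j\to\id$ in $C^2$, \eqref{hess} shows that $(p,Q)$ is a second order normal to $\mT$ at $x_0$ along $V_k$. Given $Y\in\mL_k$, choose $e$ with $Y_e(x_0)=Y(x_0)$. By \eqref{orth},
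\[
Q(Y(x_0))+p\cdot DY(x_0)Y(x_0)=p\cdot\big(DY\,Y_e-DY_e\,Y\big)(x_0)=p\cdot[Y_e,Y](x_0)=0.
\]
So \eqref{Hb} fails as well, in contradiction with $(H_k)$.

\smallskip
(ii) This is the usual propagation argument, see \cite[Chapter IV]{BCD} and \cite[Lemma 3.5]{BFS}. It derives the conclusions of (ii), with any exponent $\alpha$, from the validity of $(E_\alpha)$ at all points of $\pT$. Fix $K>0$ and let $|x|+T(x)\le K$. For small $\eta>0$ take a multi-flow $\Psi$ of duration at most $T(x)+\eta$ with $d(\Psi(x))\le\eta$. For $|x'-x|\le1$, the point $\Psi(x')$ lies in a bounded set depending only on $K$, and $d(\Psi(x'))\le\eta+C|x-x'|$. By compactness, $T\le Cd^\alpha$ at all points of this set where $d$ is small. Letting $\eta\to0$ we obtain
\[
T(x')\le T(x)+C|x-x'|^\alpha\quad\text{for }|x-x'|\le\beta,
\]
where $C$ and $\beta>0$ depend only on $K$. Hence $\mR$ is open and $T$ is locally bounded in $\mR$. Exchanging $x$ and $x'$ gives the H\"older estimate. The same inequality shows that $T$ cannot stay bounded along a sequence converging to a point of $\partial\mR$. \qed

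\begin{rem}[Comparison with \cite{BFS}]\label{compare}
The hypotheses of \cite[Theorems 3.4 and 3.7]{BFS} imply that \eqref{Ha} holds for every limiting unit normal $p$. For $C^1$ boundaries this is clear. Suppose next that, for an open convex cone $\mathcal C$, the set $\mT$ contains the part of $x+\mathcal C$ near $x$ for all $x\in\pT$ near $x_0$, and that $B(x_0)\subset\mathcal C$. Then $p\cdot v\le0$ on $\mathcal C$, hence $p\cdot v<0$ on $\mathcal C$, and \eqref{Ha} follows. Finally, the nonsmooth H\"ormander condition asks for brackets $B_1,\dots,B_n$ such that any vectors $v_i\in B_i(x_0)$ span $\R^n$. This gives \eqref{Ha} for every unit vector $p$.

In \cite{BFS} trajectories have finitely many switchings. In the situations considered there, this gives the same function $T$ near $x_0$. In the first two cases we can enter the interior of $\mT$ from any nearby boundary point by a multi-flow of arbitrarily small duration, by Lemma \ref{setval}. By continuity, this multi-flow can replace a short final piece of the trajectory. At an isolated point of $\mT$ one uses the nonsmooth Chow--Rashevskii theorem \cite[Theorem 3.2]{BFS} for the same purpose.
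\end{rem}

\section{Degenerate eikonal equations in arbitrary open sets}\label{eikonal}

\subsection{Setting}
Let $f_1,\dots,f_m$ be Lipschitz continuous in $\R^n$, let $\Omega\ne\R^n$ be a nonempty open set, and put
\[
\mT=\R^n\setminus\Omega,\qquad\mF=\Big\{\sum_{i=1}^m a_if_i:|a|\le1\Big\}.
\]
Let $b=(b_1,\dots,b_m)$ and $h$ be continuous on $\overline\Omega$, and let $g$ be continuous and bounded below on $\partial\Omega$. The equation in \eqref{eik} has the same viscosity solutions as
\[
\max_{|a|\le1}\Big\{-\sum_{i=1}^m a_if_iU-\ell(x,a)\Big\}=0,\qquad\ell(x,a):=\big(h(x)^2+|b(x)|^2\big)^{1/2}+a\cdot b(x).
\]
We assume $\ell\ge\ell_0$ for a constant $\ell_0>0$. This holds, for instance, if $\Omega$ is bounded and $h$ does not vanish on $\overline\Omega$. For a measurable control $a(\cdot)$ with $|a|\le1$, let $y$ solve $\dot y=\sum a_if_i(y)$, $y(0)=x\in\overline\Omega$, and let $\tau$ be the first time at which $y\in\partial\Omega$. The value function is
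\[
U(x):=\inf\Big\{\int_0^\tau\ell(y,a)\,dt+g(y(\tau))\;:\;a(\cdot)\text{ such that }\tau<\infty\Big\}.
\]
As in \cite{BFS}, we assume the compatibility condition
\begin{equation}\label{comp}
g(y(0))-g(y(t))\le\int_0^t\ell(y,a)\,ds
\end{equation}
for all controlled curves with $y(0),y(t)\in\partial\Omega$ and $y(]0,t[)\subset\Omega$.

\subsection{Regularity of the value function}

\begin{thm}\label{pde}
In the setting above, assume $(H_k)$ at every point of $\partial\Omega$. Then $\mO:=\{U<\infty\}$ is relatively open in $\overline\Omega$, and $U$ is continuous on $\mO$, equals $g$ on $\partial\Omega$, and tends to $+\infty$ at the points of $\Omega\cap\partial\mO$. It is a viscosity solution of the equation in \eqref{eik} in $\mO\cap\Omega$. On each compact subset of $\mO$ it has the modulus of continuity
\[
\omega(\rho)=C\big(\rho^{1/k}+\omega_g(C\rho^{1/k})+\omega_\ell(C\rho)\big),
\]
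where $\omega_g$ and $\omega_\ell$ are moduli of $g$ and $\ell$ on a suitable bounded set. In particular, $U$ is locally $1/k$-H\"older continuous on $\mO$ if $b$ and $h$ are, and $g$ is locally Lipschitz.
\end{thm}
\noindent{\bf Proof.}
We combine Theorem \ref{suff} with the scheme of \cite[Theorem 4.3]{BFS}. Let $x\in\Omega$ and $z\in\partial\Omega$ lie in a given bounded set, with $|x-z|\le\rho$ and $\rho$ small. There is a trajectory from $x$ which first meets $\partial\Omega$ at a time $t\le C\rho^{1/k}$, at a point $z'$ with $|z'-z|\le C\rho^{1/k}$. Thus $U(x)\le g(z')+Ct$. Now run this trajectory backward from $z'$ to $x$, and continue with any controlled curve from $x$ to $\partial\Omega$. Then \eqref{comp} gives $g(z')\le U(x)+Ct$. Therefore
\begin{equation}\label{bdry}
|U(x)-g(z)|\le C\rho^{1/k}+\omega_g(C\rho^{1/k}).
\end{equation}
This also holds for $x\in\partial\Omega$, where $U=g$.

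Next fix $K>0$, and let $x,x'\in\overline\Omega$ satisfy $|x|\le K$, $U(x)\le K$ and $|x-x'|\le\rho$. For $\eta\in\,]0,1]$, an $\eta$-optimal control for $x$ has exit time at most $(K+1-\inf g)/\ell_0$. Use it from both $x$ and $x'$, up to the first time $t$ at which one of the two curves $y,y'$ meets $\partial\Omega$. The curves stay in a bounded set, at distance at most $C\rho$ from each other. By dynamic programming,
\[
U(x')-U(x)\le\eta+\int_0^t\big(\ell(y',a)-\ell(y,a)\big)\,ds+U(y'(t))-U(y(t)).
\]
We estimate the last difference by \eqref{bdry} and let $\eta\to0$. This gives $U(x')\le U(x)+\omega(\rho)$ for small $\rho$, with constants depending only on $K$ and the data. Openness, the modulus and the blow-up follow as in Theorem \ref{suff}(ii). A continuous value function solves its Bellman equation in the viscosity sense, see \cite[Chapter IV]{BCD}. \qed

\begin{rem}
For the uniqueness of the pair $(\mO,U)$ we refer, as does \cite{BFS}, to \cite{BS}. If $g=0$, the estimate $U\le Cd^\alpha$ near $x_0$ is equivalent to $(E_\alpha)$. Indeed $U\le CT$ near $x_0$. The converse follows from $\ell\ge\ell_0$ and Lemma \ref{iter}, after approximating measurable controls by piecewise constant ones. So the necessary conditions of Sections \ref{necessary} and \ref{single} apply to \eqref{eik} as well.
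\end{rem}

\subsection{An example}

\begin{example}[Curvature along a bracket]
In $\R^4$, with coordinates $(x,y,z,w)$, let
\[
f_1=\partial_x,\qquad f_2=\partial_y+x\partial_z,\qquad\mT=\{w\le z^2-G(x,y)\},
\]
where $G:\R^2\to[0,+\infty]$ is lower semicontinuous and $G(0,0)=0$. This target can be smooth, have a cusp, or have empty interior. The vector $e_4$ is normal to $\mT$ at the origin and orthogonal to all brackets, so the bracket conditions of \cite{BFS} fail there at every order.

We check $(H_4)$ at the origin. Here $V_4=e_4^\perp$. Since $\mT$ is a subgraph, each second order normal $(p,Q)$ along $V_4$ has $p=e_4$. Through every point of $\mT$ passes the curve $t\mapsto(x,y,z+t,w+2zt+t^2)$, which lies in $\mT$. At the contact points of Definition \ref{normals} its velocity is orthogonal to $\nabla\varphi_j$. It is therefore of the form $L_jv_j$ with $v_j\to e_3$, and $D^2\varphi_j[L_jv_j,L_jv_j]+2\partial_w\varphi_j\le0$. Hence $Q(e_3)\le-2$, and \eqref{Hb} holds with $Y=[f_1,f_2]=\partial_z$. Theorem \ref{suff} gives the exponent $1/4$ near the origin, for $\mT$ and for all its small deformations. It is optimal for $\mT$: along trajectories from $(0,0,0,\delta)$ we have $|z|\le t^2$, so $T(0,0,0,\delta)\ge\delta^{1/4}$.
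\end{example}

\section{Necessity of the condition of order $k$}\label{necessary}

We return to a general system $\mF$ and a closed target $\mT$. Let $\mD$ be the set of the diffeomorphisms $\Phi=\id+\eta$, where $\eta$ is smooth and bounded with all its derivatives, and $\sup|D\eta|<1$. We give it the topology of uniform convergence of all derivatives. It is an open subset of a Fr\'echet space, hence a Baire space.

\begin{thm}[Characterization of stable H\"older estimates]\label{nec}
Let $x_0\in\pT$, and let $\mF$ be uniformly of class $C^{k-1}$ near $x_0$. The following are equivalent:
\begin{itemize}
\item[(a)] $(H_k)$ holds at $x_0$;
\item[(b)] the estimate \eqref{stable} holds for some $C,\e>0$;
\item[(c)] for all $\Phi$ in a neighborhood of $\id$ in $\mD$ such that $x_0\in\partial\Phi(\mT)$, the target $\Phi(\mT)$ satisfies $(E_{1/k})$ at $x_0$.
\end{itemize}
If $\mF$ is uniformly of class $C^k$ near $x_0$, the exponent in (c) can be replaced by any $\alpha\in\,]\frac1{k+1},\frac1k]$.
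\end{thm}

\begin{corol}[Generic targets]\label{generic}
Let $\pT$ be compact, and let $\mF$ be uniformly of class $C^l$ near every point, for every $l$. Then all $\Phi$ in a residual subset of $\mD$ have the following property. For every $k\ge1$ and $\alpha\in\,]\frac1{k+1},\frac1k]$, the function $T_\Phi$ is locally $\alpha$-H\"older continuous in a neighborhood of $\Phi(\mT)$ if and only if $\Phi(\mT)$ satisfies $(H_k)$ at all its boundary points.
\end{corol}

For the proofs we need the existence of privileged coordinates.

\begin{lem}[{\cite[Section 4]{Be}, \cite[Chapter 2]{Je}}]\label{priv}
Let $g_1,\dots,g_r$ be smooth vector fields whose brackets of length $\le k+1$ span $\R^n$ at $0$. There are smooth local coordinates $z_1,\dots,z_n$ centered at $0$ and integers $1\le w_i\le k+1$ such that:
\begin{itemize}
\item for each $l$, the brackets of length $\le l$ span at $0$ the same space as the $\partial_{z_i}$ with $w_i\le l$;
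\item $g_{i_1}\cdots g_{i_l}z_i(0)=0$ whenever $l<w_i$.
\end{itemize}
\end{lem}

\begin{lem}[Lower bound for the minimum time]\label{lower}
Let $\mF$ be uniformly of class $C^{k-1}$ near $x_0\in\mT$. Let $\varphi\in C^2$ have a local maximum on $\mT$ at $x_0$, with $p:=\nabla\varphi(x_0)$ a unit vector. Assume that $p\cdot B(x_0)=0$ for all brackets $B$ of length $\le k$, and that
\[
Y^2\varphi(x_0)>0\quad\text{for all }Y\in\mL_k\text{ with }Y(x_0)\ne0.
\]
Then $\delta^{-1/k}\,T(x_0+\delta p)\to+\infty$ as $\delta\to0^+$. If $\mF$ is uniformly of class $C^k$ near $x_0$, then $T(x_0+\delta p)\ge c\,\delta^{1/(k+1)}$ for some $c>0$ and all small $\delta>0$.
\end{lem}
\noindent{\bf Proof.}
We may assume $x_0=0$ and $\varphi(0)=0$. We claim that
\begin{equation}\label{dip}
\varphi\ge-o(t^k)\quad\text{on }\mR(0,t),
\end{equation}
with $O(t^{k+1})$ in place of $o(t^k)$ in the $C^k$ case. By \eqref{shift}, the claim gives $\varphi\ge\delta/2-o(t^k)$, respectively $\varphi\ge\delta/2-Ct^{k+1}$, on the closure of $\mR(\delta p,t)$ for small $\delta$ and $t$. As $\varphi\le0$ on $\mT$ near $0$, the lemma follows.

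If all the fields vanish at $0$, the claim is trivial. Otherwise we replace each $f\in\mF$ by its Taylor polynomial of degree $k-1$ at $0$. By Gronwall's lemma this changes trajectories from $0$ by $o(t^k)$, respectively $O(t^{k+1})$. The Taylor polynomials form a bounded subset of a finite dimensional space. So they are combinations, with bounded coefficients, of finitely many of them, $g_1,\dots,g_m$, where $g_1(0)\ne0$.

Choose a linear form $\lambda$ with $\lambda(g_1(0))=1$, and add to this list the fields $\lambda(x)^k\partial_{x_i}$, $i=1,\dots,n$. Bracketing such a field $k$ times with $g_1$ gives $k!\,\partial_{x_i}$ at $0$, so Lemma \ref{priv} applies to the enlarged list. The value at $0$ of a bracket of length $\le k$, and the Jacobian at $0$ of a bracket of length $\le k/2$, depend only on the derivatives of order $\le k-1$ of its fields at $0$. These derivatives vanish for the added fields. So the enlarged list still satisfies the two hypotheses on $\varphi$.

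Write the coordinates of Lemma \ref{priv} as $z=(z',z'',z''')$, according as $w_i\le k/2$, $k/2<w_i\le k$, or $w_i=k+1$. The first hypothesis says that $\partial_{z_i}\varphi(0)=0$ for $w_i\le k$. Let $Y$ be a combination of brackets of length $\le k/2$. Then $Y^2$ is a combination of words of length $\le k$, so $Y^2z'''(0)=0$. By the chain rule,
\[
Y^2\varphi(0)=\sum_{i,j}\partial_{z_i}\partial_{z_j}\varphi(0)\,Yz_i(0)\,Yz_j(0).
\]
The second hypothesis therefore says that the Hessian of $\varphi$ at $0$ in the variables $z'$ is positive definite. Taylor's formula and Young's inequality give, near $0$,
\[
\varphi\ge-C\big(|z''|^2+|z'''|\big).
\]
Finally, along trajectories of the polynomial system from $0$ we have $|z_i|\le Ct^{w_i}$. This follows from Lemma \ref{priv} by integrating $w_i$ times. Since $2w_i\ge k+1$ for the components of $z''$, we get $\varphi\ge-Ct^{k+1}$ along these trajectories. This proves \eqref{dip}. \qed

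\medskip
\noindent{\bf Proof of Theorem \ref{nec}.}
Theorem \ref{suff} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear. Assume that (a) fails. Let $(p,Q)$ satisfy neither \eqref{Ha} nor \eqref{Hb}, let $x_j,\varphi_j,L_j$ be as in Definition \ref{normals}, and put $p_j:=\nabla\varphi_j(x_j)$. Extend $L_j$ linearly to $\R^n$ by the identity on $V_k^\perp$, and define
\[
A_jv:=L_jv+\frac{p\cdot v-p_j\cdot L_jv}{|p_j|^2}\,p_j .
\]
Then $A_j\to I$, $A_j^tp_j=p$, and $A_j=L_j$ on $V_k$. Choose positive numbers $\e_j\to0$ with $D^2\varphi_j(x_j)[L_jv,L_jv]\ge Q(v)-\e_j|v|^2$ on $V_k$, and put
\[
\Theta_j(x):=x_j+A_j\big(x-x_0+\e_j|x-x_0|^2p\big).
\]
Let $\zeta$ be a smooth function with compact support, equal to $1$ near $x_0$. For large $j$ the map $\id+\zeta\,(\Theta_j-\id)$ has an inverse $\Phi_j\in\mD$, and $\Phi_j\to\id$ in $\mD$.

The function $\varphi:=\varphi_j\circ\Theta_j$ has a local maximum on $\Phi_j(\mT)$ at $x_0=\Phi_j(x_j)$, and $\nabla\varphi(x_0)=p$. In particular $x_0\in\partial\Phi_j(\mT)$. For $v\in V_k$,
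\[
D^2\varphi(x_0)[v,v]=D^2\varphi_j(x_j)[L_jv,L_jv]+2\e_j|v|^2\ge Q(v)+\e_j|v|^2.
\]
Since \eqref{Hb} fails, $Y^2\varphi(x_0)\ge\e_j|Y(x_0)|^2$ for all $Y\in\mL_k$. Since \eqref{Ha} fails too, Lemma \ref{lower} applies to the target $\Phi_j(\mT)$. As $d_{\Phi_j}(x_0+\delta p)\le\delta$, this target violates $(E_{1/k})$ at $x_0$. In the $C^k$ case it violates $(E_\alpha)$ for every $\alpha>1/(k+1)$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{generic}.}
Sufficiency holds for every $\Phi$, by Theorem \ref{suff}. For integers $k,N\ge1$ and rational $\alpha\in\,]\frac1{k+1},\frac1k]$, let $E_{k,N,\alpha}$ be the set of the $\Phi\in\mD$ such that $T_\Phi\le Nd_\Phi^\alpha$ on $\{d_\Phi<1/N\}$, while $(H_k)$ fails at some point of $\partial\Phi(\mT)$. By the compactness of $\pT$, each $\Phi$ for which necessity fails belongs to one of these countably many sets. So it suffices to show that each of them is nowhere dense.

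Suppose that $E=E_{k,N,\alpha}$ is dense in a nonempty open set $\mO\subset\mD$. Let $\Phi\in\mO$, and take $\Phi_i\in E$ converging to $\Phi$. Then $d_{\Phi_i}\to d_\Phi$ uniformly. If $0<d_\Phi(x)<1/N$, we steer $x$ toward $\Phi_i(\mT)$ with $i$ large, and find $y\in\mR(x,2Nd_\Phi(x)^\alpha)$ with $d_\Phi(y)\le d_\Phi(x)/2$. By Lemma \ref{iter}, for every $\Phi\in\mO$ the target $\Phi(\mT)$ satisfies $(E_\alpha)$ at all its boundary points. Now fix $\Phi\in E\cap\mO$. We have $\Phi'\circ\Phi\in\mO$ for all $\Phi'$ near $\id$ in $\mD$. Theorem \ref{nec} then gives $(H_k)$ at all points of $\partial\Phi(\mT)$, a contradiction. \qed

\begin{rem}[Nondegenerate targets]
Let $\mT=\{u\le0\}$ be as in Remark \ref{smooth}, and let $\mF$ be uniformly of class $C^{k-1}$ near $x_0$. Assume that $Y^2u(x_0)\ne0$ for all $Y\in\mL_k$ with $Y(x_0)\neq0$. Then $(E_{1/k})$ is equivalent to $(H_k)$, with no deformation. This follows from Lemma \ref{lower} with $\varphi=u$.
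\end{rem}

\begin{rem}[On the hypotheses of Theorem \ref{nec}]
Take $\mT=\{z\le0\}\subset\R^3$ and $x_0=0$.

For $k=2$ the class $C^1$ cannot be replaced by $C^{0,1}$. Consider the fields $\pm\partial_x$ and $\pm(\partial_y+\beta(x)\partial_z)$. For both $\beta(x)=|x|$ and $\beta(x)=x^2\sin(1/x)$ their bracket at $0$ is $[-1,1]\,\partial_z$, and $(H_2)$ fails. In the first case a square of side $s$ contained in a half-plane $\pm x\ge0$ changes $z$ by $s^2$ or $-s^2$, according to its orientation. Hence \eqref{stable} holds with $k=2$. In the second case $T(0,0,\delta)\ge\delta^{1/3}$.

Without symmetry, \eqref{stable} is not determined by the Taylor series of the fields at $x_0$. Consider near $0$ the two fields $\pm\partial_x+(\sigma(y)-x^2)\partial_z$. If $\sigma=0$, using each of them for a time $s$ preserves $x,y$ and lowers $z$ by at least $s^3/6$. Hence \eqref{stable} holds with $k=3$. If $\sigma(y)=e^{-1/y^2}$, then $T(0,y,\delta)\ge\sigma(y)^{1/2}$ for all $\delta>0$, and no estimate $(E_\alpha)$ holds.
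\end{rem}

\section{Exact conditions for a single smooth target}\label{single}

In this section $\mF=\{\sum_{i=1}^m a_if_i:|a|\le1\}$ and $\mT=\{u\le0\}$ near $x_0\in\pT$, with $|\nabla u(x_0)|=1$. We write ${\bf n}=\nabla u/|\nabla u|$.

\subsection{Pointwise conditions do not suffice}

\begin{example}\label{exponents}
In $\R^4$, with coordinates $(x,y,z,w)$, let $f_1=\partial_x$, $f_2=\partial_y$, and
\[
u=z+x^3+\rho(w)x^2-\sigma(w)y,
\]
where $\rho,\sigma\ge0$ are smooth and vanish at $0$. Outside $\mT$ the function $u$ is locally comparable with $d$. At a point where $u=\delta>0$,
\begin{equation}\label{exup}
T\le\min\big\{\delta/\sigma,\;2\max(\rho,\delta^{1/3})\big\}.
\end{equation}
The first bound is obtained by increasing $y$. For the second, note that decreasing $x$ by $s$ lowers $u$ by
\[
\int_{x-s}^x\big(3(t+\rho/3)^2-\rho^2/3\big)\,dt\ge s^3/4-s\rho^2/3,
\]
which is at least $\delta$ for $s=2\max(\rho,\delta^{1/3})$. On the other hand, if $\rho,\sigma>0$ at $w$, then
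\begin{equation}\label{exlow}
T(0,0,\rho\sigma,w)\ge\rho,
\end{equation}
because $x^3+\rho x^2\ge0$ and $\sigma y<\rho\sigma$ as long as $|x|,|y|<\rho$.

Let $\rho(w)>0$ for $w\neq0$, let $\sigma=\rho^\beta$ with $\beta\ge2$, and put $\alpha=1/(1+\beta)$. Distinguishing the cases $\rho\ge\delta^\alpha$ and $\rho\le\delta^\alpha$ in \eqref{exup}, we get $T\le2\delta^\alpha$ for $\delta\le1$. By \eqref{exlow}, $\alpha$ is the optimal exponent at the origin. With $\rho=e^{-1/w^2}$ we obtain every real exponent in $]0,1/3]$. With $\rho=w^{2i}$ and $\sigma=w^{2j}$, $j\ge2i$, we obtain every rational exponent in $]0,1/3]$, and $u$ is a polynomial.

Finally let $\rho=e^{-1/w^2}$ and $\sigma=e^{-1/w^4}$. By \eqref{exup}, near each $\bar\xi\in\pT$ we have $T(\xi)\le C(\bar\xi)\,|\xi-\bar\xi|^{1/3}$. Yet, by \eqref{exlow}, no estimate $(E_\alpha)$ holds at the origin.
\end{example}

\begin{corol}\label{nopoint}
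Let $0<\alpha\le1/3$. There is no condition on the Taylor series at a point of smooth data $(f_1,f_2,u)$ in $\R^4$ with the following property: for every open set $\mO$, the condition holds at all points of $\pT\cap\mO$ if and only if $(E_\alpha)$ does.
\end{corol}
\noindent{\bf Proof.}
Suppose that there is such a condition, and consider the last case of Example \ref{exponents}. On $\{w\ne0\}$ we have $(E_1)$, so the condition holds at the boundary points with $w\neq0$. At those with $w=0$ the Taylor series are the same as for $\rho=\sigma=0$. For these data $(E_{1/3})$ holds everywhere, by \eqref{exup}. So the condition holds on all of $\pT$, whereas $(E_\alpha)$ fails at the origin. \qed

\subsection{A necessary and sufficient condition}
By Corollary \ref{nopoint}, an exact criterion must contain some uniformity along the boundary. With the notation of Lemma \ref{chen}, define
\[
\mu_k(x,r):=\max\big\{-(e^Zu)(x)\;:\;Z\in\mathfrak n,\ \|Z\|\le r\big\},\qquad x\in\pT.
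\]
This is the maximum of a polynomial in finitely many variables, whose coefficients are linear combinations of the numbers $f_{i_1}\cdots f_{i_l}u(x)$, $1\le l\le k$.

\begin{thm}\label{exact}
Let $f_i\in C^{k-1}$ and $u\in C^k$ near $x_0$, and let $s\in[1,k]$ be real. Then $(E_{1/s})$ holds at $x_0$ if and only if there is $c>0$ such that
\begin{equation}\label{crit}
\mu_k(x,r)\ge c\,r^s\quad\text{for all }x\in\pT\cap B_c(x_0)\text{ and }0<r\le c.
\end{equation}
\end{thm}
\noindent{\bf Proof.}
Assume \eqref{crit}. A point $\xi\notin\mT$ near $x_0$ has the form $x+\delta{\bf n}(x)$, with $x\in\pT$ and $\delta=d(\xi)$. Define $r$ by $cr^s=4\delta$. By Lemma \ref{chen} there is a multi-flow $\Psi$ of duration at most $Nr$ with $u(\Psi(x))\le-4\delta+o(r^k)$. Since $s\le k$, \eqref{shift} gives $u(\Psi(\xi))<0$ for small $\delta$. Hence $T(\xi)\le Nr=C\delta^{1/s}$.

Conversely, let $T\le Cd^{1/s}$ near $x_0$. Given $x\in\pT$ near $x_0$ and a small $r>0$, put $\delta=(r/(2CN))^s$ and $\xi=x+\delta{\bf n}(x)$. Then $T(\xi)<r/N$, so some multi-flow $\Psi$ of duration at most $r/N$ satisfies $u(\Psi(\xi))\le\delta/4$. By \eqref{shift}, $u(\Psi(x))\le-\delta/4$. Lemma \ref{chen}(i) gives $\mu_k(x,r)\ge\delta/4-o(r^k)$, uniformly in $x$, and \eqref{crit} follows. \qed

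\subsection{Analytic data}
We use two known facts.
\begin{itemize}
\item[(A)] For analytic fields, finitely many brackets $Z_1,\dots,Z_q$ span, at every point near $x_0$, the same space as all the brackets. These spaces are the tangent spaces of the orbits, which are immersed submanifolds. See \cite{Na} and \cite[Chapter 5]{AS}.
\item[(B)] Analytic functions on compact boxes are globally subanalytic, and this class is stable under maxima and minima over globally subanalytic families of compact sets. If $M(\e,r)>0$ is globally subanalytic on $]0,\e_0]\times\,]0,r_0]$, then $M(\e,r)\sim c(\e)\,r^{s(\e)}$ as $r\to0$, where $c(\e)>0$ and $s(\e)$ takes finitely many values, all rational. See \cite[Sections 2 and 4]{DM}.
\end{itemize}

\begin{thm}\label{analytic}
Let $f_1,\dots,f_m$ and $u$ be real analytic near $x_0$, and let $T$ be continuous at all points of $\pT$ near $x_0$. Then $(E_\alpha)$ holds at $x_0$ for some $\alpha\in\,]0,1]$. There is a largest such $\alpha$, and it belongs to
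\[
\{1,\tfrac12\}\cup\big(\Q\,\cap\,]0,\tfrac13]\big).
\]
Every number in this set is the largest exponent for some analytic data.
\end{thm}
\noindent{\bf Proof.}
Put $K_\e:=\pT\cap\overline{B_\e(x_0)}$ and fix a small $\e_0>0$. Let $x\in K_{\e_0}$ and let $t>0$ be small. By continuity, $T(x+\delta{\bf n}(x))<t$ for small $\delta$. So, by \eqref{shift}, $u$ is negative at some point of $\mR(x,t)$.

Let $Z_c:=\sum c_iZ_i$, with $Z_i$ as in (A). The map $c\mapsto\psi_1^{Z_c}(x)$ takes values in the orbit of $x$, and is a submersion into it at $c=0$. Hence the image of any ball $\{|c|\le\rho\}$ contains $\mR(x,t)$ for some $t>0$. By continuity and compactness it follows that
\[
\nu(\rho):=\min_{x\in K_{\e_0}}\,\max_{|c|\le\rho}\,\big(-u(\psi_1^{Z_c}(x))\big)>0
\]
for all small $\rho>0$. By (B) there is an integer $J\ge3$ such that $\nu(\rho)\ge\rho^J$ for small $\rho$. Let $l$ be the largest length of the $Z_i$, put $k=lJ$, and regard $Z_c$ as an element of $\mathfrak n$. For $|c|\le r^l$ we have $\|Z_c\|\le Cr$, and Taylor's formula gives
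\[
u(\psi_1^{Z_c}(x))=(e^{Z_c}u)(x)+O(r^{k+1}).
\]
Thus $\mu_k(x,Cr)\ge r^k/2$ for $x\in K_{\e_0}$ and small $r$. By Theorem \ref{exact}, $(E_{1/k})$ holds at $x_0$.

Now apply (B) to $M(\e,r):=\min_{x\in K_\e}\mu_k(x,r)$, which lies between $cr^k$ and $Cr$. Let $s_*\in\Q\cap[1,k]$ be the least of the exponents $s(\e)$. Then \eqref{crit} holds if and only if $s\ge s_*$, so the largest exponent is $1/s_*$.

The gaps above $1/3$ are known from \cite{BF,BFS}, and here they are seen as follows. If $(H_1)$ fails, then $\mu_k(x_0,r)=O(r^2)$ and $s_*\ge2$. If $(H_2)$ fails, then for $\|Z\|\le r$
\[
(e^Zu)(x_0)=\tfrac12\big(Z^{(1)}\big)^2u(x_0)+O(r^3)\ge-Cr^3,
\]
and $s_*\ge3$. By Theorem \ref{suff} we conclude that $s_*\in\{1,2\}$ or $s_*\ge3$. The exponents $1$ and $1/2$ occur for $f_1=\partial_x$, with $u=x$ and $u=z-x^2$ respectively. The others occur in Example \ref{exponents}. \qed

\end{document}
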